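\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Analyticity and Sobolev norms for 3d NLS]{On the radius of spatial analyticity and the growth of Sobolev norms for 3d nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of the cubic and cubic-quintic Schr\"odinger equations in three space dimensions that are bounded in the energy space but need not scatter. For analytic data we prove that the radius of spatial analyticity stays above a positive constant for all time. For data in $H^s$, $s>1$, we prove that the $H^s$ norm is $O((\log t)^{s-1})$ as $t \to \infty$.
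\end{abstract}

\maketitle

\section{Introduction}

Consider the nonlinear Schr\"odinger equation (NLS) on $\R^{1+3}$,
\begin{equation}\label{NLS}
  (i\partial_t + \Delta) u = F(u) := c_3 \abs{u}^2 u + c_5 \abs{u}^4 u,
  \qquad u(0,x) = u_0(x).
\end{equation}
The unknown $u$ is complex-valued, and $c_3 \in \R$ and $c_5 \ge 0$ are constants. The main examples are the focusing cubic equation, $(c_3,c_5) = (-1,0)$, and the cubic-quintic equation, $(c_3,c_5) = (-1,1)$.

For $u_0 \in H^1$ the charge $\norm{u(t)}_{L^2}^2$ and the energy are conserved. Write
\[
  \norm{u}_{S^1(I)} = \norm{u}_{L^\infty(I;H^1)} + \norm{u}_{L^2(I;W^{1,6})}.
\]
If $c_5 = 0$, the problem is locally well-posed, and the existence time and the $S^1$ bound depend only on $\norm{u_0}_{H^1}$; see \cite{Cazenave}. If $c_5 > 0$, the solution is global and $\norm{u}_{S^1(I)} \le C(\abs{I},\norm{u_0}_{H^1})$ for every compact interval $I$; see \cite{Zhang} and \cite[Theorem 1.1]{TVZ}. We call a solution \emph{bounded} if it exists for all $t \ge 0$ and $\sup_{t \ge 0} \norm{u(t)}_{H^1} < \infty$. By the results just quoted, a bounded solution satisfies
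\begin{equation}\label{Bounded}
  \sup_{t \ge 0} \norm{u}_{S^1([t,t+1])} < \infty.
\end{equation}
If $c_5 > 0$ or $c_3 \ge 0$, the conservation laws make every solution bounded. If $c_3 < 0$ there are solitary waves (see \cite{Cazenave,KOPV}), so a bounded solution need not scatter, and its long-time behaviour is in general unknown. This paper concerns two questions about the regularity of such solutions for large times.

The first goes back to Kato and Masuda \cite{KM}: if the data are analytic in a complex neighbourhood of fixed width, can the width shrink to zero as $t \to \infty$? Bona, Gruji\'c and Kalisch \cite{BGK} gave algebraic lower bounds for generalized KdV equations. Selberg and Tesfahun \cite{ST} obtained an algebraic bound for the one-dimensional Dirac-Klein-Gordon system by showing that the charge of a complex translate of the solution is almost conserved. Their method has since been applied to many equations. For the defocusing cubic NLS in dimensions up to three, Tesfahun \cite{Tesfahun} obtained the lower bound $c/t$; see \cite{AKS,BC} for further algebraic bounds for NLS. Time-independent bounds have been proved when damping is added, for example in \cite{FP}. We know of no such bound for general non-scattering solutions of a conservative NLS that is not integrable.

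The second question is how fast the norms $\norm{u(t)}_{H^s}$, $s > 1$, can grow. Polynomial bounds go back to Bourgain \cite{B96} and Staffilani \cite{Staffilani}. In \cite{B97} Bourgain used the dispersive decay in dimensions three and higher to control local Sobolev norms. Tao \cite{Tao} showed that a bounded radial solution of the focusing cubic equation is the sum of a free wave, a smooth function and an error tending to zero in $\dot H^1$. Without scattering, however, uniform bounds on the global norms are not available (see the discussion in \cite{PTV}), and the published bounds known to us are powers of $t$. Logarithmic bounds are known for linear equations with analytic potentials \cite{Wang}.

We answer the first question for all bounded solutions of \eqref{NLS}, and for the second we replace the power of $t$ by a power of $\log t$.

Analyticity is measured in the Gevrey spaces $G^{\sigma,s}$, $\sigma \ge 0$, $s \in \R$, with norm
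\[
  \norm{f}_{G^{\sigma,s}} = \norm{e^{\sigma\abs{\xi}} \angles{\xi}^s \widehat f(\xi)}_{L^2_\xi},
  \qquad \angles{\xi} = (1+\abs{\xi}^2)^{1/2}.
\]
An element of $G^{\sigma,s}$ extends holomorphically to the tube $\{x+iy \colon x,y \in \R^3,\ \abs{y} < \sigma\}$, and the extension is bounded if $s \ge 2$. We have
\begin{equation}\label{Embedding}
  G^{\sigma,s} \subset G^{\sigma',s'} \quad \text{for $0 \le \sigma' < \sigma$ and all $s,s'$}.
\end{equation}
The radius of analyticity at time $t$ is $\sigma(t) = \sup\{\sigma \colon u(t) \in G^{\sigma,0}\}$.

\section{Main results}

\begin{theorem}\label{Radius}
Let $u$ be a bounded solution of \eqref{NLS} with $u_0 \in G^{\sigma_0,s}$, where $\sigma_0 > 0$ and $s \in \R$. Then there are constants $\sigma > 0$ and $C$ such that
\[
  \norm{u(t)}_{G^{\sigma,s}} \le C(1+t)^{1/2},
  \qquad
  \sup_{x \in \R^3,\ \abs{y} < \sigma} \abs{u(t,x+iy)} \le C
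\]
for all $t \ge 0$. In particular, $\inf_{t \ge 0} \sigma(t) > 0$.
\end{theorem}

\begin{theorem}\label{Sobolev}
Let $u$ be a bounded solution of \eqref{NLS} with $u_0 \in H^s$, where $s > 1$. Then there is a constant $C$ such that
\[
  \norm{u(t)}_{H^s} \le C \bigl(\log(2+t)\bigr)^{s-1} \quad \text{for all $t \ge 0$}.
\]
\end{theorem}

No smallness, symmetry or additional spatial decay is assumed, and for the cubic-quintic equation the theorems apply to all data in the stated spaces. Here and below, constants may depend on the solution. Both results come from the following decomposition, in which the part of the solution that does not disperse is analytic even when the data are not.

\begin{theorem}\label{Decomposition}
Let $u$ be a bounded solution of \eqref{NLS} with $u_0 \in H^s$, where $s > 1$. Then $u = v+w$ for $t \ge 0$, where $w \in L^\infty_t H^s \cap L^2_t L^6$ and, for some $\sigma > 0$ and $C$,
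\[
  \norm{v(t)}_{G^{\sigma,0}} \le C(1+t)^{1/2},
  \qquad
  \sup_{x \in \R^3,\ \abs{y} < \sigma} \abs{v(t,x+iy)} \le C.
\]
If also $u_0 \in G^{\sigma_0,0}$ with $\sigma_0 > 0$, then $w \in L^\infty_t G^{\sigma,2}$ for some $\sigma > 0$.
\end{theorem}

Theorem \ref{Radius} follows from this and \eqref{Embedding}. For Theorem \ref{Sobolev}, note that $v = u-w$ is bounded in $H^1$, and take $N = 1+\sigma^{-1}\log(2+t)$ in
\[
  \norm{v(t)}_{H^s} \le C N^{s-1} \norm{v(t)}_{H^1} + C e^{-\sigma N/2} \norm{v(t)}_{G^{\sigma,0}}.
\]

To get the factor $(1+t)^{1/2}$ we use an idea of Selberg and Tesfahun \cite{ST}. A complex translation by $iy$ respects products, so the charge of the translated solution changes at a rate $O(\abs{y})$. In \cite{ST} and its successors this rate is estimated by Gevrey norms which themselves grow, and so $\abs{y}$ must be decreased as the time interval gets longer. We estimate the rate by $L^\rho$ norms with $\rho > 2$ and show that these do not grow. The almost conservation law then holds for all time with one fixed $y$.

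The proof has three steps. First we remove a small dispersive wave $w$, which carries the high frequencies of the data, by a contraction argument on the whole time axis. Next we prove that the remainder $v$ is uniformly analytic in $L^q$, with $q$ slightly larger than $6$. The difficulty here is that the dispersive estimate needs the nonlinearity in $L^{q'}$, and a cube of $L^q$ functions is not in that space. Interpolation with the charge supplies the missing integrability, but it uses up part of the exponential decay in frequency. We can afford this by measuring the decay with the temporal frequency $\tau$, since the weight that corresponds to spatial analyticity is $e^{\sigma\abs{\tau}^{1/2}}$ and its exponent is strictly concave. The last step is the almost conservation law, which brings us back to $L^2$.

Several of the tools have precedents. Solving for the high frequencies in terms of the low ones is a method of Hale and Raugel \cite{HR} for the regularity of attractors. Bourgain \cite{B05} exploited the concavity of square-root weights in constructing invariant tori. Dispersive estimates on unit frequency cubes were used by Wang and Hudzik \cite{WH}. The implicit function argument in Section \ref{Conclusion} is the parameter trick of Angenent \cite{Angenent}.

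We do not know whether the growth factors in Theorems \ref{Radius} and \ref{Sobolev} can be removed. The proof needs a dispersive decay that is integrable at infinity, so it does not cover dimensions one and two.

In the rest of the paper $u$ is as in Theorem \ref{Decomposition}.

\section{Reformulation of the equation}

Write $L^\nu Y = L^\nu(\R;Y)$, $S(t) = e^{it\Delta}$ and
\[
  \I G(t) = -i\int_{-\infty}^t S(t-t') G(t') \, dt'.
\]
We use the dispersive estimate $\norm{S(t)f}_{L^\rho} \lesssim \abs{t}^{-3(1/2-1/\rho)} \norm{f}_{L^{\rho'}}$, $2 \le \rho \le \infty$, the Strichartz estimates including the endpoint \cite{KT}, and the local smoothing estimate \cite{CS}
\begin{equation}\label{Smoothing}
  \sup_{x_0 \in \R^3} \int_{-T}^T \int_{\abs{x-x_0} \le 1} \abs{\angles{\nabla}^{1/2} S(t) f}^2 \, dx \, dt \le C_T \norm{f}_{L^2}^2.
\end{equation}

Fix a smooth even function $\chi \colon \R \to [0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $N > 0$, let $P_{\le N}$ and $\Pi_N$ be the multipliers with symbols $\chi(\abs{\xi}/N)$ and $\chi(\tau/N)\chi(\abs{\xi}/N)$, and set $P_{>N} = 1-P_{\le N}$ and $\Pi_N^\perp = 1-\Pi_N$. These operators are convolutions with real measures of uniformly bounded total variation, and they commute with $\I$.

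By a \emph{potential formed from} some given functions we mean a product of two or four factors, each of which is one of these functions or its conjugate. Thus $F(f)-F(g)$ is a fixed linear combination of terms $V(f-g)$ and $V\overline{(f-g)}$, with potentials $V$ formed from $f$ and $g$. Since $F$ has degree at most five,
\begin{equation}\label{Support}
  P_{>N} F(P_{\le N/16} f) = 0, \qquad \Pi_N^\perp F(\Pi_{N/16} f) = 0.
\end{equation}

The quintic term is energy-critical, so we need a small gain over the Sobolev embedding $H^1 \subset L^6$. Its proof is postponed to Section \ref{GainSection}.

\begin{lemma}\label{Gain}
There is $\gamma$ with $0 < \gamma \le \min(s-1,1/20)$ such that $\norm{P_{>N}u(t)}_{L^6} \lesssim N^{-\gamma}$ for all $t \ge 0$ and $N > 0$.
\end{lemma}

Set $\varepsilon = \gamma/12$, $1/r = 1/6+\varepsilon$ and $1/q = 1/6-\varepsilon$, and define
\begin{gather*}
  E = L^r + L^q, \qquad E' = L^{r'} \cap L^{q'}, \qquad B = L^{5/2} \cap L^q,
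  \\
  X = L^2E \cap L^\infty L^2, \qquad [f] = \sup_{N > 0} N^\gamma \norm{P_{>N} f}_{L^\infty E}.
\end{gather*}
Note that $L^6 \subset E$ and $E' \subset L^{6/5}$. The dispersive estimate gives
\begin{equation}\label{Kernel}
  \norm{S(t)f}_E \lesssim \min\bigl( \abs{t}^{-1+3\varepsilon}, \abs{t}^{-1-3\varepsilon} \bigr) \norm{f}_{E'},
\end{equation}
and the factor on the right is integrable on $\R$. By Young's inequality and the identity $\frac{d}{dt}\norm{\I G}_{L^2}^2 = 2\im \int G \, \overline{\I G} \, dx$, we get
\begin{align}
  \label{Duhamel}
  \norm{\I G}_{L^\nu E} &\lesssim \norm{G}_{L^\nu E'} \qquad (\nu = 2,\infty),
  \\
  \label{Energy}
  \norm{\I G}_{L^\infty L^2}^2 &\lesssim \norm{G}_{L^2E'} \norm{\I G}_{L^2E}.
\end{align}
In particular $\I \colon L^2E' \to X$ is bounded. A product of two or four elements of $B$ lies in $L^\rho$ whenever $\abs{1/\rho - 2/3} \le 2\varepsilon$, so H\"older's inequality gives
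\begin{equation}\label{Holder}
  \norm{f_1 \cdots f_{p-1} z}_{E'} \lesssim \norm{f_1}_B \cdots \norm{f_{p-1}}_B \norm{z}_E \qquad (p = 3,5).
\end{equation}
Finally, for $N \ge 1$ and $\lambda \ge 2N$,
\begin{align}
  \label{Bernstein}
  \norm{f}_{L^\infty L^q} &\lesssim N^2 \norm{f}_{L^\infty(L^2+E)} + N^{-\gamma/2} [f],
  \\
  \label{HighPass}
  \norm{\Pi_\lambda^\perp f}_{L^\nu L^2} &\lesssim \norm{P_{>N} f}_{L^\nu L^2} + N^2 \lambda^{-1} \norm{\partial_t f}_{L^\nu H^{-2}}.
\end{align}
The first is Bernstein's inequality: passing from $E$ to $L^q$ on a dyadic piece of frequency $N' \ge N$ costs a factor $(N')^{6\varepsilon} = (N')^{\gamma/2}$. The second holds because $\Pi_\lambda^\perp$ acts on $P_{\le N}f$ as the multiplier $1-\chi(\tau/\lambda)$.

Now extend $u$ by setting $u(t) = S(t)u_0$ for $t < 0$. Then on all of $\R$,
\begin{equation}\label{Integral}
  u = \ell + \I F(u), \qquad \ell := S(t)u_0 - \I\bigl( \mathbf 1_{t<0} F(S(t)u_0) \bigr).
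\end{equation}
We have $u \in L^\infty H^1$, $\partial_t u \in L^\infty H^{-1}$ and, by Lemma \ref{Gain}, $[u] < \infty$. Hence \eqref{Bernstein} and \eqref{HighPass} give
\begin{equation}\label{uLimit}
  u \in L^\infty(L^2 \cap L^q), \qquad \lim_{\lambda \to \infty} \norm{\Pi_\lambda^\perp u}_{L^\infty L^q} = 0.
\end{equation}
Since $H^s \subset B$, the Strichartz estimate and \eqref{Support}, \eqref{Holder} show that $\ell \in X$ and
\begin{equation}\label{ellBound}
  \norm{P_{>N}\ell}_X \lesssim \norm{P_{>N/16}u_0}_{L^2},
  \qquad
  \lim_{\lambda \to \infty} \norm{\Pi_\lambda^\perp \ell}_X = 0.
\end{equation}
For the limit we use the continuity of translations in $L^2E$, and \eqref{HighPass} together with $\partial_t\ell \in L^\infty H^{-2}$.

\section{Linear estimates}

The first estimate says that a potential has little effect on high frequencies, even if it is large and does not decay in time.

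\begin{lemma}\label{Small}
Given $A,\kappa > 0$ there is $\eta > 0$, and given also $M \ge 1$ there is $\lambda_0 \ge 1$, with the following property. Let $V = f_1 \cdots f_{p-1}$, where $p \in \{3,5\}$ and
\[
  \norm{f_j}_{L^\infty(L^2 \cap L^q)} \le A, \qquad \norm{\Pi_M^\perp f_j}_{L^\infty L^q} \le \eta.
\]
Then for all $\lambda \ge \lambda_0$,
\[
  \norm{\Pi_\lambda^\perp \I(Vz)}_{L^\infty E} \le \kappa \norm{z}_{L^\infty E},
  \qquad
  \norm{\Pi_\lambda^\perp \I(Vz)}_{X} \le \kappa \norm{z}_{L^2E}.
\]
\end{lemma}

\begin{proof}
By \eqref{Energy} with $G = \Pi_\lambda^\perp(Vz)$, it suffices to make the norm of $z \mapsto \Pi_\lambda^\perp\I(Vz)$ on $L^\nu E$ arbitrarily small for $\nu = 2,\infty$. Normalize $\norm{z}_{L^\nu E} = 1$.

Let $g_j = \Pi_M f_j$ and $h_j = g_j \mathbf 1_{\abs{g_j} > \eta}$, so that
\[
  f_j - h_j = \Pi_M^\perp f_j + g_j \mathbf 1_{\abs{g_j} \le \eta}.
\]
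Both terms are $O(A)$ in $L^\infty L^2$. The first is at most $\eta$ in $L^\infty L^q$ and the second is at most $\eta$ pointwise. By interpolation, $\norm{f_j-h_j}_{L^\infty B}$ is small with $\eta$, uniformly in $M$. By \eqref{Duhamel} and \eqref{Holder} we may therefore fix $\eta$ so that replacing $Vz$ by $G = h_1 \cdots h_{p-1}z$ causes an acceptable error. By \eqref{Kernel} we may also fix $T$ so large that $\I G$ can be replaced by
\[
  f(t) = -i\int_{1/T}^T S(t') G(t-t') \, dt'.
\]
From now on constants may depend on $A,\eta,T,M$.

By Bernstein's inequality the $g_j$ are bounded and Lipschitz in $(t,x)$. Hence $\abs{g_1} \ge \eta/2$ on a space-time ball of fixed radius around any point where $\abs{g_1} > \eta$. Let $I$ be an interval of length $T$, and consider the points $x$ such that $\abs{g_1(t,x)} > \eta$ for some $t \in I$. Since $g_1$ is bounded in $L^\infty L^2$, any $1$-separated set of such points has $O(1)$ elements. So for $t \in I$ the function $G(t)$ is supported in a fixed union of $O(1)$ unit balls, where the number is bounded independently of $I$.

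It follows that $\norm{G(t)}_{L^2} \lesssim \norm{z(t)}_E$, and the dual of \eqref{Smoothing} gives
\[
  \norm{f(t)}_{H^{1/2}} \lesssim \norm{z}_{L^2([t-T,t];E)}.
\]
Thus $\norm{f}_{L^\nu H^{1/2}} \lesssim 1$. Since
\[
  (i\partial_t+\Delta)f(t) = S(1/T)G(t-1/T) - S(T)G(t-T),
\]
we also have $\norm{\partial_t f}_{L^\nu H^{-2}} \lesssim 1$. Taking $N = \lambda^{2/5}$ in \eqref{HighPass} yields $\norm{\Pi_\lambda^\perp f}_{L^\nu L^2} \lesssim \lambda^{-1/5}$. On the other hand $\norm{f}_{L^\nu L^q} \lesssim 1$, by the dispersive estimate and \eqref{Holder}. Interpolating, we bound $\Pi_\lambda^\perp f$ in $L^\nu L^6 \subset L^\nu E$ by a negative power of $\lambda$.
\end{proof}

The second estimate concerns unit cubes in space-time frequency. Fix a real even $\varphi \in C_c^\infty((-1,1))$ whose integer translates sum to $1$. For $k = (n,m) \in \Z \times \Z^3$, put $\varphi_m(\xi) = \prod_{i=1}^3 \varphi(\xi_i-m_i)$ and let $\Box_k$ have symbol $\varphi(\tau-n)\varphi_m(\xi)$. The operators $\Box_k \colon L^\infty L^{\rho_1} \to L^\infty L^{\rho_2}$ are bounded uniformly in $k$ for $1 \le \rho_1 \le \rho_2 \le \infty$.

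\begin{lemma}\label{Boxes}
There are numbers $\delta_k = \delta_{-k}$, tending to zero as $\abs{k} \to \infty$, such that for large $\abs{k}$ and $G \in L^\infty(L^{q'} \cap L^\infty)$,
\begin{alignat}{2}
  \label{Box1}
  \norm{\Box_k \I G}_{L^\infty L^q} &\le \delta_k \norm{G}_{L^\infty L^{q'}},&&
  \\
  \label{Box2}
  \norm{\Box_k \I G}_{L^\infty L^q} &\le \delta_k \norm{G}_{L^\infty L^q}& \quad &\text{if $\abs{m} \ge 2\abs{n}^{1/2}$}.
\end{alignat}
\end{lemma}

\begin{proof}
We have $\Box_k\I G(t) = \int K_k(t-t')G(t') \, dt'$, where $K_k(t)$ is the spatial multiplier with symbol
\[
  -i\varphi_m(\xi) e^{int} \int_0^\infty \check\varphi(t-t') e^{-it'(n+\abs{\xi}^2)} \, dt'.
\]
The multiplier $\varphi_m(\xi)e^{-it'\abs{\xi}^2}$ maps $L^{q'}$ to $L^q$ with norm $O(\angles{t'}^{-1-3\varepsilon})$, by the dispersive estimate and Bernstein's inequality. Therefore
\[
  \norm{K_k(t)}_{L^{q'} \to L^q} \lesssim \angles{t}^{-1-3\varepsilon}
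\]
uniformly in $k$. An integration by parts bounds the symbol by $C\abs{\varphi_m(\xi)}\angles{n+\abs{\xi}^2}^{-1}$. By the Hausdorff-Young inequality, the same operator norm is controlled by the $L^\rho_\xi$ norm of this function, where $1/\rho = 1-2/q < 1$. That norm is $O(\angles{m}^{-1/\rho})$, as we see by integrating first in a variable $\xi_i$ for which $\abs{m_i}$ is largest. It is $O(\abs{n}^{-1})$ if $\abs{n} \ge 8\angles{m}^2$. So it tends to zero as $\abs{k} \to \infty$, and dominated convergence in $t$ proves \eqref{Box1}.

If $\abs{m} \ge 2\abs{n}^{1/2}$ and $\abs{k}$ is large, then $\abs{m}$ is large and $\tau+\abs{\xi}^2 \sim \abs{m}^2$ on the support of the symbol of $\Box_k$. As $(i\partial_t+\Delta)\I G = G$, the operator $\Box_k\I$ is then the multiplier $-\varphi(\tau-n)\varphi_m(\xi)/(\tau+\abs{\xi}^2)$. This symbol and each of its derivatives are $O(\abs{m}^{-2})$, so the kernel has $L^1_{t,x}$ norm $O(\abs{m}^{-2})$. This proves \eqref{Box2}.
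\end{proof}

\section{Removing a dispersive wave}

Let $F'(u)$ denote the real derivative of $F$ at $u$.

\begin{theorem}\label{FirstStep}
There exist $\lambda \ge 1$ and $w \in X \cap L^2L^6$ such that, with $v = u-w$,
\begin{align}
  \label{wEq}
  w &= \Pi_\lambda^\perp \Bigl( \ell + \I\bigl( F(v+w)-F(v) \bigr) \Bigr),
  \\
  \label{vEq}
  v &= \Pi_\lambda u + \Pi_\lambda^\perp \I F(v).
\end{align}
Both $v$ and $w$ have the properties stated for $u$ in \eqref{uLimit}, and
\begin{equation}\label{Rapid}
  \norm{\Pi_N^\perp v}_{L^\infty E} = O(N^{-j}) \quad \text{as $N \to \infty$, for every $j$}.
\end{equation}
Moreover, the operator $\mathcal Tz = \Pi_\lambda^\perp\I(F'(u)z)$ has norm at most $1/2$ on $X$.
\end{theorem}

\begin{proof}
Choose $R \ge 1+[u]$ such that $[\Pi_\lambda^\perp u] \le R/2$ for all $\lambda$. For $0 < \delta \le 1$ let
\[
  \mathcal K = \{ w \in X \colon \norm{w}_X \le \delta,\ [w] \le R \}.
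\]
This set is closed in $X$, by weak lower semicontinuity of the $E$ norm. Define
\[
  \Phi(w) = \Pi_\lambda^\perp \Bigl( \ell + \I\bigl( F(u)-F(u-w) \bigr) \Bigr)
  = \Pi_\lambda^\perp \bigl( u - \I F(u-w) \bigr),
\]
where the second equality is \eqref{Integral}.

We apply Lemma \ref{Small} to potentials formed from the functions $f$, $P_{\le N}f$ and $\Pi_Nf$, where $f = u-w$, $w \in \mathcal K$ and $N > 0$. By \eqref{Bernstein}, these functions are bounded in $L^\infty(L^2 \cap L^q)$ by a constant $A$ independent of $\delta$. Let $\kappa$ be small, depending only on $c_3$, $c_5$ and $\chi$, and let $\eta$ be given by the lemma. By \eqref{Bernstein} again, $\sup_{w \in \mathcal K}\norm{w}_{L^\infty L^q} \to 0$ as $\delta \to 0$. Using also \eqref{uLimit}, we fix $\delta$ and $M$ so that all these functions satisfy the hypotheses of the lemma. Lastly we use \eqref{ellBound} to fix $\lambda \ge \lambda_0$ with $\norm{\Phi(0)}_X = \norm{\Pi_\lambda^\perp\ell}_X \le \delta/2$.

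For $w,w' \in \mathcal K$ the lemma gives
\[
  \norm{\Phi(w)-\Phi(w')}_X \le C\kappa\norm{w-w'}_X \le \tfrac12\norm{w-w'}_X,
\]
and it gives the bound for $\mathcal T$ in the same way. In particular $\norm{\Phi(w)}_X \le \delta$. With $f = u-w$, we may subtract $F(P_{\le N/16}f)$ by \eqref{Support}, and obtain
\[
  \norm{P_{>N}\Pi_\lambda^\perp\I F(f)}_{L^\infty E} \le C\kappa\norm{P_{>N/16}f}_{L^\infty E}.
\]
Hence $[\Phi(w)] \le R/2 + C\kappa([u]+R) \le R$. So $\Phi$ is a contraction of $\mathcal K$, and its fixed point satisfies \eqref{wEq} and \eqref{vEq}. The forcing terms in $\ell$ and in \eqref{wEq} lie in $L^2E' \subset L^2L^{6/5}$, so $w \in L^2L^6$ by the endpoint Strichartz estimate.

Now set $d(N) = \norm{\Pi_N^\perp v}_{L^\infty E}$, a bounded function of $N$. For $N \ge 2\lambda$, \eqref{vEq} and \eqref{Support} give
\begin{equation}\label{Recursion}
  \Pi_N^\perp v = \Pi_N^\perp\I\bigl( F(v)-F(\Pi_{N/16}v) \bigr).
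\end{equation}
Therefore $d(N) \le C\kappa\, d(N/16) \le \frac12 d(N/16)$, and $d(N) \to 0$. By \eqref{Bernstein} it follows that $\Pi_N^\perp v \to 0$ in $L^\infty L^q$, and the same then holds for $w = u-v$. Consequently Lemma \ref{Small} can be applied to \eqref{Recursion} with an arbitrarily small $\kappa$ and a correspondingly larger $M$. For every $j$ we get $d(N) \le 16^{-j}d(N/16)$ for all sufficiently large $N$, which implies \eqref{Rapid}.
\end{proof}

\section{Uniform analyticity of the remainder}

\begin{theorem}\label{SecondStep}
There is a constant $C$ such that, for every multi-index $\alpha$,
\begin{equation}\label{Analytic}
  \norm{\partial_x^\alpha v}_{L^\infty(L^{5/2} \cap L^\infty)} \le C^{\abs{\alpha}+1} \abs{\alpha}!.
\end{equation}
\end{theorem}

\begin{proof}
For $k = (n,m)$ set
\[
  \abs{k}_* = \max\bigl( \abs{n}^{1/2}, \abs{m}/2 \bigr),
  \qquad
  a_k = \max_\pm \norm{\Box_{\pm k}v}_{L^\infty L^q}.
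\]
We write $v_k$ for either $\Box_kv$ or $\Box_k\overline v = \overline{\Box_{-k}v}$. By \eqref{Rapid}, $a_k$ decays faster than any power of $\abs{k}$. We show that it decays exponentially in $\abs{k}_*$.

Conservation of charge and the bound on $w$ give $\norm{v_k}_{L^\infty L^2} \lesssim 1$. By H\"older's and Bernstein's inequalities, for $0 < \theta \le 1$,
\begin{equation}\label{Interpolation}
  \norm{v_k}_{L^\infty L^\rho} \lesssim a_k^\theta
  \quad \text{whenever} \quad
  0 \le \frac1\rho \le \frac12 - \theta\Bigl( \frac13+\varepsilon \Bigr).
\end{equation}
Let $\theta_j = \sqrt j-\sqrt{j-1}$. For $p = 3$ and $p = 5$ we have, since $\varepsilon \le 1/240$,
\[
  \sum_{j=1}^p \Bigl( \frac12-\theta_j\Bigl( \frac13+\varepsilon \Bigr) \Bigr)
  = \frac p2 - \sqrt p\,\Bigl( \frac13+\varepsilon \Bigr)
  > \frac56+\varepsilon = \frac1{q'}.
\]
Thus \eqref{Interpolation} yields
\begin{equation}\label{Products}
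  \norm{v_{k_1} \cdots v_{k_p}}_{L^\infty L^{q'}} \lesssim \prod_{j=1}^p a_{k_j}^{\theta_j},
  \qquad
  \norm{v_{k_1} \cdots v_{k_p}}_{L^\infty(L^q \cap L^\infty)} \lesssim \prod_{j=1}^p a_{k_j}.
\end{equation}
The exponents $\theta_j$ are chosen because
\begin{equation}\label{Concave}
  \bigl( x_1^2+\dots+x_p^2 \bigr)^{1/2} \le \sum_{j=1}^p \theta_jx_j
  \quad \text{if $x_1 \ge \dots \ge x_p \ge 0$}.
\end{equation}
Indeed, with $x_{p+1} = 0$, the vector $(x_1,\dots,x_p)$ equals $\sum_j (x_j-x_{j+1})(e_1+\dots+e_j)$, and \eqref{Concave} is the triangle inequality.

Expand $F(v)$ into products $v_{k_1} \cdots v_{k_p}$, labelled so that $\abs{k_1}_* \ge \dots \ge \abs{k_p}_*$. By \eqref{Products} the series converges absolutely in $L^\infty(L^{q'} \cap L^\infty)$. For large $\abs{k}$ we have $\Box_kv = \Box_k\I F(v)$ by \eqref{vEq}, and a product contributes only if each component of $k-\sum k_j$ has absolute value at most $6$. There are two cases.
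\begin{itemize}
\item If $\abs{m} < 2\abs{n}^{1/2}$, then $\abs{k}_*^2 = \abs{n} \le \sum\abs{k_j}_*^2+6$. We set $\vartheta_j = \theta_j$ and use \eqref{Box1}, \eqref{Concave} and the first bound in \eqref{Products}.
\item If $\abs{m} \ge 2\abs{n}^{1/2}$, then $\abs{k}_* = \abs{m}/2 \le \sum\abs{k_j}_*+6$. We set $\vartheta_j = 1$ and use \eqref{Box2} and the second bound in \eqref{Products}.
\end{itemize}
In both cases $\vartheta_1 = 1$, $1/5 < \vartheta_j \le 1$, and
\begin{equation}\label{Key}
  \norm{\Box_k\I(v_{k_1} \cdots v_{k_p})}_{L^\infty L^q} \lesssim \delta_k \prod_{j=1}^p a_{k_j}^{\vartheta_j},
  \qquad
  \abs{k}_* \le \sum_{j=1}^p \vartheta_j\abs{k_j}_* + 6.
\end{equation}

For $L \ge 1$ and $0 \le \sigma \le 1$ define
\[
  W(k) = (1+\abs{k}_*)^{25} e^{\sigma\min(\abs{k}_*,L)},
  \qquad
  \mathfrak A(\sigma) = \sup_k W(k)a_k.
\]
For fixed $L$, the function $\mathfrak A$ is finite and continuous, and $\mathfrak A_0 := 1+\mathfrak A(0)$ does not depend on $L$. The second inequality in \eqref{Key} stays true when each $\abs{\cdot}_*$ is replaced by $\min(\abs{\cdot}_*,L)$. For if $\abs{k_1}_* \ge L$ the new right side is at least $L$, and otherwise the right side is unchanged. Since also $1+\abs{k}_* \lesssim 1+\abs{k_1}_*$,
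\[
  W(k)\prod_{j=1}^p a_{k_j}^{\vartheta_j}
  \lesssim \bigl( 1+\mathfrak A(\sigma) \bigr)^5 \prod_{j=2}^p (1+\abs{k_j}_*)^{-25\vartheta_j}.
\]
There are $O(N^5)$ indices with $\abs{k_j}_* \le N$, and $25\vartheta_j > 5$, so the right side is summable in $k_2,\dots,k_p$. Given these indices and $k$, there are $O(1)$ choices of $k_1$. We conclude that for large $\abs{k}$,
\[
  W(k)a_k \le C\delta_k\bigl( 1+\mathfrak A(\sigma) \bigr)^5,
\]
with $C$ independent of $\sigma$ and $L$.

Fix $K \ge 1$ so large that for $\abs{k}_* > K$ this bound holds and $C\delta_k(1+3\mathfrak A_0)^5 \le 2\mathfrak A_0$. Put $\sigma_1 = K^{-1}\log 2$. For $\abs{k}_* \le K$ and $\sigma \le \sigma_1$ we have $W(k)a_k \le 2\mathfrak A_0$ directly. So for $\sigma \le \sigma_1$, the bound $\mathfrak A(\sigma) \le 3\mathfrak A_0$ implies $\mathfrak A(\sigma) \le 2\mathfrak A_0$. By continuity $\mathfrak A(\sigma_1) \le 2\mathfrak A_0$, and letting $L \to \infty$ gives
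\[
  a_k \lesssim e^{-\sigma_1\abs{k}_*}.
\]

Now \eqref{Interpolation} with $\theta = 1/4$ covers all $\rho \ge 5/2$. By Bernstein's inequality, the left side of \eqref{Analytic} is therefore at most
\[
  C^{\abs{\alpha}+1} \sum_k (1+\abs{k}_*)^{\abs{\alpha}} e^{-\sigma_1\abs{k}_*/4},
\]
and \eqref{Analytic} follows.
\end{proof}

\section{Almost conservation of charge}

For $y \in \R^3$ let $f_y$ be the complex translate $f(x-iy)$, so that $\widehat{f_y}(\xi) = e^{y\cdot\xi}\widehat f(\xi)$. Following \cite{ST}, we use the identity $(fg)_y = f_yg_y$ to estimate the growth of
\[
  \mathfrak M_y(t) = \norm{v_y(t)}_{L^2}^2.
\]

\begin{theorem}\label{ThirdStep}
There are $\sigma_2 > 0$ and $C$ such that
\[
  \mathfrak M_y(t) \le C(1+\abs{y}t) \quad \text{for all $\abs{y} \le \sigma_2$ and $t \ge 0$}.
\]
\end{theorem}

\begin{proof}
By \eqref{Analytic} and Taylor's formula there is $\sigma_2 > 0$ such that $v_y$ and $(\overline v)_y$ are bounded Lipschitz functions of $y$, for $\abs{y} \le 3\sigma_2$, with values in $L^\infty(L^{5/2} \cap L^\infty)$. Then
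\[
  F(v)_y = c_3v_y^2(\overline v)_y + c_5v_y^3(\overline v)_y^2
\]
is a bounded Lipschitz function of $y$ with values in $L^\infty(L^1 \cap L^\infty)$.

We first check that $\mathfrak M_y$ is finite for $\abs{y} \le \sigma_2$. By H\"older's inequality in $\xi$ and the pointwise bound $\abs{F(v)} \lesssim \abs{v}^3$,
\[
  \norm{F(v)_y(t)}_{L^2} \le \norm{F(v)(t)}_{L^2}^{2/3} \norm{F(v)_{3y}(t)}_{L^2}^{1/3} \lesssim \norm{v(t)}_{L^6}^2.
\]
The right side is bounded on $\R$. It is also integrable on $(-\infty,0)$, where $v = S(t)u_0-w$. Hence $\norm{(\I F(v))_y(t)}_{L^2} \lesssim \angles{t}$. Since $\Pi_\lambda$ has a smooth compactly supported symbol, \eqref{vEq} shows that $v_y \in C(\R;L^2)$ and $\mathfrak M_y(0) \lesssim 1$.

Next, by \eqref{vEq},
\[
  (i\partial_t+\Delta)v = G := \Pi_\lambda\bigl( \mathbf 1_{t>0}F(u) \bigr) + \Pi_\lambda^\perp F(v).
\]
As $F(u) \in L^\infty L^{6/5}$, the translate $G_y$ is a bounded Lipschitz function of $y$ with values in $L^\infty(L^{6/5} \cap L^2)$. Therefore
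\[
  \frac{d}{dt}\bigl( \mathfrak M_y(t)-\mathfrak M_0(t) \bigr)
  = 2\im\int \Bigl( (G_y-G)\,\overline{v_y} + G\,\overline{(v_y-v)} \Bigr) dx = O(\abs{y})
\]
uniformly in $t$, by H\"older's inequality with exponents $6/5$ and $6$. Finally, $\mathfrak M_0(t) = \norm{u(t)-w(t)}_{L^2}^2$ is bounded, by conservation of charge and since $w \in X$. Integrating in time completes the proof.
\end{proof}

\section{Conclusion of the proof}\label{Conclusion}

Since $e^{\sigma\abs{\xi}} \le \sum_{i,\pm} e^{\pm\sqrt3\sigma\xi_i}$, Theorems \ref{SecondStep} and \ref{ThirdStep} give the assertions about $v$ in Theorem \ref{Decomposition}, with $\sigma = \sigma_2/\sqrt3$. It remains to show that $w$ keeps the regularity of the data, uniformly in time.

We begin with Sobolev regularity. Set $b(N) = \norm{P_{>N}w}_X$. For $N \ge 2\lambda$, \eqref{wEq} gives
\[
  P_{>N}w = P_{>N}\ell + P_{>N}\Pi_{N/2}^\perp\I\bigl( F(v+w)-F(v) \bigr).
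\]
Each monomial $f_1 \cdots f_p$ in $F(v+w)-F(v)$ has at least one factor $w$ or $\overline w$. As in \eqref{Support}, we may subtract $\prod_j P_{\le N/16}f_j$ from it. The difference is a sum of $p$ products, each having one factor $P_{>N/16}f_j$ and other factors of the form $f_i$ or $P_{\le N/16}f_i$.

If $f_j$ is $v$ or $\overline v$, then $\norm{P_{>N/16}f_j}_{L^\infty B} \lesssim N^{-s-1}$ by \eqref{Analytic}. We place a factor coming from $w$ in $L^2E$ and use \eqref{Holder}. If $f_j$ is $w$ or $\overline w$, we use Lemma \ref{Small}. Its constant $\kappa$ can be taken as small as we like for large $N$, since $v$ and $w$ satisfy \eqref{uLimit}. Together with \eqref{ellBound}, this gives for all large $N$
\[
  b(N) \le C\norm{P_{>N/16}u_0}_{L^2} + CN^{-s-1} + \tfrac12 16^{-s}\,b(N/16).
\]
Multiply by $N^s$, take the $\ell^2$ norm over large dyadic $N \le N_1$, absorb the last term, and let $N_1 \to \infty$. We find that
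\begin{equation}\label{wSobolev}
  \sum_{N \ge 1 \text{ dyadic}} N^{2s}\norm{P_{>N}w}_X^2 < \infty.
\end{equation}
In particular $w \in L^\infty H^s$.

Now assume $u_0 \in G^{\sigma_0,0}$. Let $X^j$ and $B^j$ be the real Banach spaces of functions whose $x$-derivatives of order at most $j$ lie in $X$ and in $L^\infty B$, respectively. The preceding argument gives \eqref{wSobolev} for every $s$, with the same $w$. So $w \in X^j$ and $u,v \in B^j$ for all $j$.

Consider a product of three or five factors from $X^3$ or $B^3$, at least one of them from $X^3$. Its derivatives of order at most three are bounded in $L^2E'$ by a constant times the product of the norms. To see this, apply \eqref{Holder} with the most differentiated $X^3$ factor in $L^2E$. The other $X^3$ factors carry at most one derivative, so they lie in $L^\infty H^2 \subset L^\infty B$.

For $h \in \R^3$ write $f^h(t,x) = f(t,x+h)$, and define
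\[
  \Psi(h,z) = z - \Pi_\lambda^\perp\Bigl( \ell^h + \I\bigl( F(v^h+z)-F(v^h) \bigr) \Bigr).
\]
The map $h \mapsto v^h \in B^3$ is real analytic by \eqref{Analytic}. The map $h \mapsto u_0^h \in H^3$ is real analytic, and by the product estimate $\ell \in X^3$ is a continuous polynomial function of $u_0 \in H^3$. Hence $\Psi \colon \R^3 \times X^3 \to X^3$ is real analytic.

The derivative of $\Psi$ in $z$ at $(0,w)$ is $1-\mathcal T$. By Theorem \ref{FirstStep} and the Leibniz rule,
\[
  \norm{\partial_x^\alpha\mathcal Tz}_X \le \tfrac12\norm{\partial_x^\alpha z}_X + C\sum_{\abs{\beta}<\abs{\alpha}}\norm{\partial_x^\beta z}_X
  \qquad (\abs{\alpha} \le 3).
\]
So $\mathcal T$ is a contraction in the equivalent norm $\sum_{\abs{\alpha} \le 3} c^{\abs{\alpha}}\norm{\partial_x^\alpha z}_X$ when $c > 0$ is small, and $1-\mathcal T$ is invertible on $X^3$. By the analytic implicit function theorem, the zeros of $\Psi$ near $(0,w)$ form the graph of a real analytic function of $h$. Translating \eqref{wEq} gives $\Psi(h,w^h) = 0$, and $w^h \to w$ in $X^3$ as $h \to 0$ because $w \in X^4$. Hence $h \mapsto w^h$ is real analytic near $0$, which implies
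\[
  \norm{\partial_x^\alpha w}_{L^\infty H^3} \le C^{\abs{\alpha}+1}\abs{\alpha}! \quad \text{for all $\alpha$}.
\]
Expanding $e^{\sigma\abs{\xi}}$ in a power series, we get $w \in L^\infty G^{\sigma,2}$ for small $\sigma > 0$. This proves Theorem \ref{Decomposition}, and with it Theorems \ref{Radius} and \ref{Sobolev}, once Lemma \ref{Gain} is established.

\section{The gain over the Sobolev embedding}\label{GainSection}

Here we prove Lemma \ref{Gain}. For a set $J$ of nonnegative times write $\mu(J) = \norm{u}_{L^{10}(J \times \R^3)}$. By interpolation and Sobolev embedding, \eqref{Bounded} bounds $u$ in $L^{10}_{t,x} \cap L^{16}_tL^8_x$ and $\nabla u$ in $L^{10/3}_{t,x}$, uniformly over unit time intervals.

Fix $t_* \ge 0$; no constant below depends on $t_*$. For $0 < h \le 1/2$ let $J(h) = [\max(t_*-h,0),t_*]$, and let $t_1$ and $t_2$ be the left endpoints of $J(h)$ and $J(h^2)$. For $t \in J(h^2)$ write
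\[
  u(t) = S(t)u_0 + D_1(t) + D_2(t),
\]
where $D_1$ and $D_2$ are the Duhamel integrals over $[0,t_1]$ and $[t_1,t]$.

Splitting $u_0$ at frequency $h^{-1/2}$, and using Bernstein's inequality below that frequency and the Strichartz estimate above it, we get
\[
  \norm{S(t)u_0}_{L^{10}(J(h^2) \times \R^3)} \lesssim h^c,
  \qquad c := \min\Bigl( \frac1{10}, \frac{s-1}2 \Bigr).
\]

The term $D_1(t) = S(t-t_1)u(t_1)-S(t)u_0$ is bounded in $H^1$. It vanishes if $t_1 = 0$, and otherwise $t-t_1 \ge h/2$. Since $\norm{\nabla F(u)}_{L^1} \lesssim 1+\norm{u}_{L^8}^4$, the dispersive estimate and H\"older's inequality on unit time intervals give
\begin{equation}\label{Far}
  \norm{\nabla D_1(t)}_{L^\infty}
  \lesssim \int_0^{t_1} (t-t')^{-3/2}\bigl( 1+\norm{u(t')}_{L^8}^4 \bigr) dt' \lesssim h^{-3/4}.
\end{equation}
By the Gagliardo-Nirenberg inequality, $\norm{D_1}_{L^\infty} \lesssim \norm{D_1}_{L^6}^{2/3}\norm{\nabla D_1}_{L^\infty}^{1/3} \lesssim h^{-1/4}$. Hence $\norm{D_1(t)}_{L^{10}}^{10} \lesssim h^{-1}$ and $\norm{D_1}_{L^{10}(J(h^2) \times \R^3)} \lesssim h^{1/10}$.

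For $D_2$, the Strichartz estimates and Sobolev embedding give
\begin{equation}\label{Near}
\begin{aligned}
  \norm{D_2}_{L^{10}([t_2,t] \times \R^3)} + \norm{D_2(t)}_{L^6}
  &\lesssim \norm{\nabla F(u)}_{L^{10/7}([t_1,t] \times \R^3)}
  \\
  &\lesssim h^{2/5} + \mu([t_1,t])^4.
\end{aligned}
\end{equation}
Here $\nabla u$ is placed in $L^{10/3}_{t,x}$, and the other two factors of the cubic term in $L^5_{t,x}$. Altogether, for some $C_0 \ge 1$,
\begin{equation}\label{Bootstrap}
  \mu([t_2,t]) \le C_0\bigl( h^c + \mu([t_1,t])^4 \bigr) \qquad (t \in J(h^2)).
\end{equation}

Let $h_j = 2^{-2^j}$, so that $h_{j+1} = h_j^2$, and let $\mu_j = \mu(J(h_j))$. Fix $\eta \in (0,1)$ with $C_0(2\eta)^4 \le \eta/4$ and $C_0\eta^2 \le 1/2$, and then $j_0$ with $C_0h_{j_0}^{c/2} \le \eta/4$. The sets $J(h_j) \setminus J(h_{j+1})$ are disjoint and lie in one unit interval. So there is $j_1$, independent of $t_*$, such that
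\[
  \mu\bigl( J(h_j) \setminus J(h_{j+1}) \bigr) \le \eta \quad \text{for some $j$ with $j_0 \le j < j_1$}.
\]
For $h = h_j$, \eqref{Bootstrap} shows that $\mu([t_2,t]) \le \eta$ implies $\mu([t_2,t]) \le \eta/2$. By continuity in $t$ we get $\mu_{j+1} \le \eta$. Thus $\mu_j \le \eta$ for all $j \ge j_1$, and for these $j$, \eqref{Bootstrap} gives
\[
  \mu_{j+1} \le \tfrac12h_j^{c/2} + \tfrac12\mu_j^2.
\]
Choose $0 < c' \le c/4$ with $\eta \le h_{j_1}^{c'}$. By induction $\mu_j \le h_j^{c'}$ for $j \ge j_1$, and therefore $\mu(J(h)) \lesssim h^{c'/2}$ for all $h \le 1/2$.

Finally let $N \ge 2$, and take $h = 1/N$ and $t = t_*$. Interpolating \eqref{Far} with the $H^1$ bound gives $\norm{\nabla D_1(t_*)}_{L^6} \lesssim N^{1/2}$, so $\norm{P_{>N}D_1(t_*)}_{L^6} \lesssim N^{-1/2}$. By \eqref{Near}, $\norm{D_2(t_*)}_{L^6} \lesssim N^{-2c'}$. Also $\norm{P_{>N}S(t_*)u_0}_{L^6} \lesssim N^{1-s}$. For $N < 2$ the $H^1$ bound suffices. This proves Lemma \ref{Gain} with $\gamma = 2c'$.

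\end{document}
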